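# Exact Critical Behavior of Non-Hermitian Anderson Transitions on Highly Coordinated Hyperbolic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that complex on-site disorder drives an Anderson transition on hyperbolic $\{p,q\}$ lattices, but they disagree on its location and exponents. Here we prove that the transition exists on every tiling of sufficiently large coordination number $q$, with all loops retained, and we solve it in the limit $q\to\infty$. To leading order the critical disorder is $W_c=\sqrt{2\pi q\ln q}$. Above it, the participation ratio tends to $W^2/(W^2-W_c^2)$ and the localization length diverges with exponent $\nu=1$. At the center of a finite disk, the participation ratio obeys one-parameter scaling with fractal exponent $D=1$ and a scaling function that we obtain in closed form. None of these results depends on $p$, so geometric universality holds as a theorem in this limit.

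*Introduction.*—Few Anderson transitions [1,2] can be treated exactly. The main example is the Hermitian Bethe lattice [3], where the delocalization criterion [4] and the threshold at large connectivity [5,6] are known rigorously. Hyperbolic lattices also grow exponentially, but their loops invalidate the tree recursion. Their Hermitian transition has been studied numerically [7,8] and by field theory [9]. Becker and Oltman recently proved Hermitian delocalization on the $\{4,5\}$ tiling [10].

The non-Hermitian problem is less settled. Wang, Yang, Wang, and Ren [11] fitted $\nu\simeq1$ and $D\simeq1.1$–$1.3$ on eight hyperbolic-like graphs. They called this common behavior geometric universality and supported it with a phenomenological Ginzburg argument. For $\{3,8\}$ they found $W_c\simeq6.2$. With a different boundary closure, Karan and Ghosh [12] found $W_c\simeq12.1$, $\nu\simeq0.71$, and $D\simeq0.83$. Analytical work on related non-Hermitian models uses resonance counting [13] or the forward approximation [14]. Can the transition be established, and its exponents derived, from the Hamiltonian itself?

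In this article we do both for large $q$. We prove that the two phases exist at finite $q$ and find the threshold with its sharp constant. In the limit $q\to\infty$ we compute the whole radial profile of an eigenstate, which gives $\nu$, $D$, and the scaling function. The proofs are in the Supplemental Material.

*Hyperbolic lattices.*—Let $\mathcal V$ be the vertex set of the $\{p,q\}$ tiling, with $q\ge7$ and $3\le p\le\infty$. The case $p=\infty$ is the Bethe lattice. Fix a root $0$. Let $S_n$ be the shell at graph distance $n$ from it, and $B_L$ the disk of radius $L$. Apart from the lattice symmetries, we use two consequences of negative curvature:

- **(G1)** Each site in $S_n$ has at least $q-6$ neighbors in $S_{n+1}$ that have no other neighbor in $S_n$.
- **(G2)** Two given sites are joined by at most $\mu^\ell$ self-avoiding walks of length $\ell$, where $\mu=2^{16}$ is independent of $p$ and $q$.

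Property (G2) is a form of the scarcity of self-avoiding polygons studied by Panagiotis [15].

*Tight-binding model.*—We take the Hamiltonian of Ref. [11],

$$H=A+\sum_x\epsilon_x|x\rangle\langle x|. \tag{1}$$

Here $A$ is the adjacency matrix, and the $\epsilon_x$ are independent and uniform in the square $Q=[-W/2,W/2]^2\subset\mathbb C$. We restrict $H$ to a finite set $\Lambda\ni0$ with open boundaries.

For a complex energy $z$, let $\phi$ satisfy $\phi_0=1$ and $(H-z)\phi=0$ on $\Lambda\setminus0$. Put $\Sigma(z)=-\sum_{a\sim0}\phi_a$. Then $\phi$ is an eigenvector exactly when $\epsilon_0=z+\Sigma(z)$.

To sample the states seen from the root, give each normalized eigenvector $\psi_k$, with eigenvalue $z_k$, the biorthogonal weight $w_k=|\psi_k(0)^2/\psi_k^T\psi_k|^2$. Let $\Omega$ be the event $z+\Sigma(z)\in Q$. For any $F\ge0$ that is unchanged when the vector is rescaled,

$$\mathbb E\sum_kw_kF(z_k,\psi_k)=\int\frac{d^2z}{W^2}\,\mathbb E\big[1_\Omega F(z,\phi)\big]. \tag{2}$$

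This is a complex version of spectral averaging [16]. It shows that an eigenstate sampled at energy $z$ is distributed as $\phi$ conditioned on $\Omega$. We write $\langle\cdot\rangle$ for this conditional average.

The observables are the shell weights, the participation ratio, and the mean radius, which serves as the localization length:

$$Z_n=\sum_{y\in S_n}|\phi_y|^2,\qquad p_2=\frac{(\sum_nZ_n)^2}{\sum_y|\phi_y|^4},\qquad \xi=\frac{\sum_n nZ_n}{\sum_nZ_n}.$$

Finally, $\mathcal N(c)$ denotes the expected unweighted number of eigenstates with $|z_k|\le W/4$ and $|\psi_k(0)|^2\ge c$.

*Anderson transition.*—Define

$$W_c=\sqrt{2\pi q\ln q},\qquad \kappa=\frac{W_c^2}{W^2},\qquad b_n=\frac1{4^n}\binom{2n}{n}. \tag{3}$$

**Theorem.** Fix $\kappa>0$ and let $|z|\le W/4$. In (a) and (b), $q\to\infty$, uniformly in $p$, $z$, and $\Lambda$.

**(a) Decay.** For all $n\ge1$, with $o(1)$ independent of $n$,

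$$\langle Z_n^{1/2}\rangle\le[\kappa+o(1)]^{n/2}. \tag{4}$$

**(b) Profile.** For each fixed $n\ge1$ and $\Lambda\supset B_n$, in probability,

$$Z_n\to b_n\kappa^n,\qquad \max_{y\in S_n}|\phi_y|\to0,\qquad \sum_{y\in S_n}\phi_y^2\to0. \tag{5}$$

**(c) Delocalization.** If $\kappa>1$, there is a $q_0(\kappa)$ such that the following holds for every fixed $q\ge q_0$ and every $p$. As $\Lambda$ increases to $\mathcal V$, $\|\phi\|\to\infty$ in probability, and $\mathcal N(c)\to0$ for every $c>0$.

Thus, at fixed $W/W_c>1$ and large finite $q$, the states are exponentially localized, uniformly in the volume. At fixed $W/W_c<1$, no eigenstate in the energy window keeps a finite weight on any given site.

*Geometric universality.*—Let $\kappa<1$. Equation (4) makes distant shells uniformly negligible, so Eq. (5) can be summed over $n$. This gives

$$\sum_y|\phi_y|^4\to1,\qquad \phi^T\phi\to1,\qquad \sum_nZ_n\to\sum_nb_n\kappa^n=(1-\kappa)^{-1/2}.$$

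Likewise $\sum_nnZ_n\to\frac\kappa2(1-\kappa)^{-3/2}$. Therefore, in probability,

$$p_2\to\frac{W^2}{W^2-W_c^2},\qquad \xi\to\frac{W_c^2}{2(W^2-W_c^2)},\qquad |\psi(0)|^2\to\sqrt{1-\frac{W_c^2}{W^2}}. \tag{6}$$

The limits $\Lambda\uparrow\mathcal V$ and $q\to\infty$ may be taken in either order.

Equation (6) gives $\xi\propto(W-W_c)^{-1}$ near the threshold, so $\nu=1$. It also gives the parameter-free relation $p_2=1+2\xi$. Triangulations, which have the shortest loops, share these laws with the tree.

The sampled states have $w_k=|\phi^T\phi|^{-2}\to1$. Equation (2) then yields $\mathcal N(c)\ge\pi/16-o(1)$ for $c<\sqrt{1-\kappa}$. Hence $\mathcal N$ distinguishes the two phases at finite $q$.

*Finite-size scaling analysis.*—Take $\Lambda=B_L$. For every $\kappa$, Eq. (5) gives

$$p_2\to P_L=\Big(\sum_{n=0}^Lb_n\kappa^n\Big)^2. \tag{7}$$

At $W_c$ this equals $(2L+1)^2b_L^2=(4L+3)/\pi+O(1/L)$.

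Now set $x=L(W-W_c)/W_c$, so that $\kappa^n=(1+x/L)^{-2n}$. Since $b_n\sim(\pi n)^{-1/2}$, Eq. (7) is the square of a Riemann sum. For every real $x$,

$$\lim_{L\to\infty}\frac{P_L}{L}=f(x)=\frac4\pi\Big(\int_0^1e^{-2xt^2}\,dt\Big)^2. \tag{8}$$

For a disk of $N$ sites, $L\simeq\ln N/\ln q$. Equation (8) is therefore the length-based ansatz $p_2=L^Df[L^{1/\nu}(W-W_c)/W_c]$ of Ref. [11], with $D=\nu=1$ and an explicit $f$.

*Origin of geometric universality.*—We describe the mechanism informally. By (G2), detours between two sites form a convergent series in $\mu/W$, even in the delocalized phase. For most $y$, the amplitude $\phi_y$ is therefore a product of factors $-1/u$ along one geodesic, where $u$ is a renormalized detuning.

A complex detuning is spread over a plane, so weighting it by $|u|^{-2}$ gives the scale-invariant measure $d^2u/|u|^2$. The disorder cuts this measure off at $|u|\sim W$. Feedback on the preceding site cuts it off at $|u|\sim1/W$, as in Refs. [1,3]. Hence $\ln|u|/\ln W$ is uniform on $[-1,1]$, and the $q$ outgoing steps carry total weight $4\pi q\ln W/W^2\simeq\kappa$.

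Under this weighting, $\ln|\phi|$ performs a symmetric random walk. As for directed polymers on trees [17], paths on which it becomes positive contribute to the mean but are absent from typical samples. By Sparre Andersen's theorem [18], a walk with independent, identically distributed, continuous, symmetric steps stays negative for $n$ steps with probability $b_n$. This gives Eq. (5).

*Remarks.*—(i) The exponents are those of the limiting functions (6) and (8). We do not determine them at fixed $q$, where a narrower critical window could behave differently. The error bounds decay only logarithmically in $q$, and we have not estimated $q_0$. The theorem therefore does not cover the lattices with $q\le12$ simulated in Refs. [11,12].

(ii) The results concern bulk sites of open patches. Closed or glued graphs may have other finite-size exponents and scaling functions. Part (c) shows that weight escapes from every fixed site, but it does not assert ergodicity.

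(iii) On the Hermitian Bethe lattice, the inverse participation ratio jumps at the transition [2,19]. Here its large-$q$ limit vanishes linearly, also for $p=\infty$, so any jump must disappear as $q\to\infty$. Agreement of $\nu$ alone thus need not mean that the Hermitian and non-Hermitian transitions are alike.

*Experimental relevance.*—The ratio $\phi_y$ is the response at $y$, divided by the response at the root, when only the root is driven. The shell weights are therefore measurable in hyperbolic circuits [20]. The limit $Z_2/Z_1^2\to3/2$ provides a benchmark that requires no knowledge of $W_c$. For $W>W_c$, the Petermann factor $\|\phi\|^4/|\phi^T\phi|^2$ has the same limit as $p_2$, so the transition also shows in the sensitivity of the eigenvalues.

*Conclusion.*—We have proved that a non-Hermitian Anderson transition occurs on all hyperbolic tilings of sufficiently high coordination, asymptotically at $\sqrt{2\pi q\ln q}$. As $q\to\infty$, its eigenstate profile, its exponents $\nu=D=1$, and its scaling function are exact and independent of the polygon.

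## Supplemental Material

Throughout, $q$ is large and $\theta=1/\ln q$. Implied constants may depend on $\kappa$ and, in Secs. IV and V, on the fixed parameters $n$ and $\delta$. They never depend on $p$, $z$, or $\Lambda$. An event is *likely* if its probability is $1-O(\theta)$. Note that $|\epsilon_x-z|<W$.

### I. Geometry

Both properties are trivial for $p=\infty$.

*Proof of (G1).* In an infinite planar graph with a locally finite embedding and all degrees at least six, each site has at most two neighbors in its own shell and at most two in the preceding one [21, Theorem 1.1(a)]. So $v\in S_n$ has at least $q-4$ neighbors in $S_{n+1}$.

Suppose three of them had a second neighbor in $S_n$. Each would be joined to $v$, to the connected set $B_n\setminus v$, and, by an outward ray, to the point at infinity. This would be a $K_{3,3}$ minor on the sphere, which is impossible. ∎

*Proof of (G2).* A finite set $F$ of faces has at least

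$$(p-2)\sqrt{1-\frac4{(p-2)(q-2)}}\,|F|\ \ge\ \frac{p|F|}{3\sqrt5}$$

boundary edges [22]. Fix a geodesic between the two sites. Its sum modulo two with the walk bounds a finite set $F$, which determines the walk. The boundary has at most $2\ell$ edges, so $p|F|\le14\ell$.

The boundary of each edge-connected component of $F$ contains a cycle, and hence an edge of the geodesic. We can thus find $F$ by testing the faces along the geodesic and then the neighbors of each face found. This takes at most $2\ell+p|F|\le16\ell$ yes/no questions. ∎

Choosing one inward neighbor of each site as its parent gives a spanning tree. By (G1), each site has at most six neighbors that are not its children. Hence

$$(q-6)^n\le|S_n|\le q^n,\qquad \|A\|\le2\sqrt q+6.$$

We also use the mass-transport principle [23, Ch. 8]: $\sum_yF(0,y)=\sum_xF(x,0)$ for any $F\ge0$ invariant under the lattice symmetries.

### II. Green functions

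For a set $U$, let $G^U=(H_U-z)^{-1}$, extended by zero. For $x,y\notin U$ and $a\in U$, define

$$h_x^U=\delta_x-G^UA\delta_x,\qquad \sigma^U_{xy}=(AG^UA)_{xy},\qquad t^U_{xy}=A_{xy}-\sigma^U_{xy},$$

$$g_a^U=G^U_{aa}=\big(\epsilon_a-z-\sigma_{aa}^{U\setminus a}\big)^{-1}.$$

The vector $h_x^U$ solves $(H-z)h=0$ on $U$ and equals $\delta_x$ outside $U$. Thus $\phi=h_0^{\Lambda\setminus0}$ and $\Sigma=\sigma_{00}^{\Lambda\setminus0}$. Uniqueness of such solutions gives, for $U'\subset U$,

$$h_x^U=\delta_x-\sum_{b\sim x,\ b\in U}g_b^U\,h_b^{U\setminus b}, \tag{S1}$$

$$h_x^U=h_x^{U\setminus a}-t_{xa}^{U\setminus a}\,g_a^U\,h_a^{U\setminus a}, \tag{S2}$$

$$\sigma^U_{xy}=\sigma^{U'}_{xy}-\sum_{w\in U\setminus U'}h_x^U(w)\,t^{U'}_{wy}. \tag{S3}$$

Iterating (S1) writes $h_x^U(y)$ as a sum over self-avoiding walks of products of factors $-g$. This is the Feenberg expansion [24].

Let $\mathbb E_a$ average over $\epsilon_a$ alone. Replacing $Q$ by a disk of equal area centered at the pole gives

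$$\mathbb E_a|g_a^U|^s\le\frac2{2-s}\Big(\frac{\sqrt\pi}{W}\Big)^s,\qquad 0<s<2. \tag{S4}$$

Later factors in a walk do not depend on the potentials of earlier sites, so we can integrate the factors in order [25]. Take $s=1$, use (G2), and note that $\sigma^U_{xy}=-\sum_{b\sim y,\,b\in U}h^U_x(b)$. For $x\ne y$ we obtain

$$\mathbb E|h_x^U(y)|\le2\Big(\frac{4\mu}W\Big)^{m},\qquad \mathbb E|\sigma^U_{xy}|\le2\mu\Big(\frac{4\mu}W\Big)^{m-1},\qquad \mathbb E|\sigma_{xx}^U|\le\frac{8\mu q}W=O(\theta W). \tag{S5}$$

Here $m$ is the length of the shortest contributing walk from $x$ to $y$, so $m\ge2$ for $\sigma_{xy}$. The factor $q$ in the last bound counts the first step. In particular $\Omega$ is likely, so conditioning on it does not affect convergence in probability.

*Proof of Eq. (2).* The discriminant of $H_\Lambda$ is a nonzero polynomial in the potentials, so the spectrum is almost surely simple. If $\psi_k(0)\ne0$, then $z_k$ is a pole of

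$$G^\Lambda_{00}=\frac{\det(H_{\Lambda\setminus0}-z)}{\det(H_\Lambda-z)},$$

so it is not an eigenvalue of $H_{\Lambda\setminus0}$. These $z_k$ are thus exactly the solutions of $z+\Sigma(z)=\epsilon_0$. They have $\psi_k\propto\phi$ and $w_k=|\phi^T\phi|^{-2}$. Since $1+\Sigma'(z)=\phi^T\phi$, the weight cancels the Jacobian of the change of variables from $\epsilon_0$ to $z$. ∎

### III. Proof of part (a)

Put $s=2-\theta^2$. We prove that

$$\mathbb E\Big[1_\Omega\sum_{y\in S_n}|\phi_y|^s\Big]\le[\kappa+o(1)]^n\qquad\text{for all }n\ge1. \tag{S6}$$

This implies (4), because the $\ell^2$ norm is at most the $\ell^s$ norm.

*One step.* Let $\chi(\sigma)=\min(1,2W/|\sigma|)$, so that $\chi(\Sigma)=1$ on $\Omega$. Let $g=(\epsilon_a-z-\sigma)^{-1}$. We claim that for arbitrary complex constants $\sigma,\sigma',t$,

$$\mathbb E_a\Big[\big(\min(1,|t|)\,|g|\,\chi(\sigma'+t^2g)\big)^s\Big]\le\lambda\,\chi(\sigma)^s,\qquad \mathbb E_a|g|^s\le\lambda'\chi(\sigma)^s, \tag{S7}$$

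where $q\lambda\to\kappa$ and $\lambda'/\lambda=O(1/\theta)$.

If $|\sigma|\ge2W$, then $|g|\le\chi(\sigma)/W$, and both bounds follow from $W^{-s}=o(1/q)$.

Otherwise $\chi(\sigma)=1$, and the second bound is (S4). For the first, note that $|g|\ge1/(3W)$ and that $g$ has density at most $W^{-2}|g|^{-4}$. For $t\neq0$, the left side is therefore at most

$$\frac{(3W)^{2-s}}{W^2}\min(1,|t|)^s\int d^2g\,\min(|g|^{-2},9W^2)\,\chi(\sigma'+t^2g)^s .$$

Each factor in the integrand decreases radially about its own center. By the rearrangement inequality, the integral is largest at $\sigma'=0$. It then decreases with $|t|$, so we may assume $|t|\le1$. In that case it equals

$$\pi+2\pi\ln(6W^2/|t|^2)+2\pi/s.$$

Since $|t|^s\ln|t|$ is bounded and $(3W)^{2-s}\to1$, we can take $\lambda=[1+o(1)]\,4\pi W^{-2}\ln W$. This proves (S7).

*Choice of expansion.* Loops can make the effective hopping $t$ small, which weakens the cutoff in (S7). We compensate by using (S1) when $|t|\ge1$ and (S2) when $|t|<1$.

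Fix a target $y$ and root the spanning tree at $y$. For $x\ne y$, let $a$ be the parent of $x$ and put $t=t^{U\setminus a}_{xa}$. When using (S2), expand $h_x^{U\setminus a}$ by (S1). In either case,

$$|h_x^U(y)|\le\min(1,|t|)\,\big|g_a^Uh_a^{U\setminus a}(y)\big|+\sum_{b\sim x,\ b\in U\setminus a}\Big(\big|g_b^Uh_b^{U\setminus b}(y)\big|+\big|g_b^{U\setminus a}h_b^{U\setminus\{a,b\}}(y)\big|\Big).$$

If $a\notin U$, the first term is absent. Define

$$R(x,y)=\sup_U\Big(\mathbb E\big|\chi(\sigma^U_{xx})\,h_x^U(y)\big|^s\Big)^{1/s},$$

with the supremum over finite $U\not\ni x$.

Multiply the inequality by $\chi(\sigma^U_{xx})$. By (S2) and (S3), $\sigma^U_{xx}=\sigma^{U\setminus a}_{xx}+t^2g_a^U$. We can thus apply the first bound in (S7) to the first term. We apply the second bound to the other terms, after using $\chi\le1$. Each application produces the factor $\chi$ needed at the next site.

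Now iterate, using Minkowski's inequality. A step to the parent costs $\lambda^{1/s}$, and any other step costs $2\lambda'^{1/s}\le\lambda^{1/s}/\theta$. Every visited site is deleted, so

$$R(x,y)\le\sum_{\ell,j}\lambda^{\ell/s}\theta^{-j}c_{\ell j}(x). \tag{S8}$$

Here $c_{\ell j}(x)$ counts the self-avoiding walks of length $\ell$ from $x$ to $y$ in which exactly $j$ steps do not go to the parent.

*Counting.* Reading the walks from $y$ and from $x$, respectively, gives

$$\sum_xc_{\ell j}(x)\le\binom\ell jq^{\ell-j}6^j,\qquad \max_xc_{\ell j}(x)\le\min\Big[\mu^\ell,\binom\ell jq^j\Big].$$

Bound the minimum by the geometric mean with weights $\eta=\sqrt\theta$ and $1-\eta$. Then

$$\|c_{\ell j}\|_s^s\le\|c_{\ell j}\|_1\|c_{\ell j}\|_\infty^{s-1}\le\binom\ell j^s(q\mu^\eta)^\ell(6q^{-\eta})^j.$$

If $x$ is at distance $n$ from $y$, then $n\le\ell\le n+2j$. We may therefore insert the factor $\theta^{\ell-n-2j}\ge1$ in (S8). Summing over $j$ gives

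$$\Big(\sum_{x\in S_n}R(x,0)^s\Big)^{1/s}\le\sum_{\ell\ge n}\theta^{\ell-n}\beta^\ell=\frac{\beta^n}{1-\theta\beta},\qquad \beta=(q\lambda\mu^\eta)^{1/s}\big[1+\theta^{-3}(6q^{-\eta})^{1/s}\big].$$

Since $\mu^\eta\to1$ and $q^{-\eta}=e^{-\sqrt{\ln q}}$, we have $\beta\to\sqrt\kappa$. Mass transport exchanges the two arguments of $R$, and (S6) follows. ∎

### IV. Proof of part (b)

*Independent variables.* Fix $n$ and $0<\delta<1/2$, and root the tree at $0$. Order the sites by distance from $0$, breaking ties arbitrarily. Define

$$u_y=\epsilon_y-z-\sigma_{yy}^{\{x>y\}},$$

and let $\tilde u_y\in Q$ be its residue modulo $W(\mathbb Z+i\mathbb Z)$.

The variable $\tilde u_y$ does not depend on earlier potentials, and it is uniform given the later ones. Hence, for any finite set $F$, the $\tilde u_y$ with $y\in F$ are independent, uniform, and independent of the potentials outside $F$.

For $y\in S_n$, let $\gamma=(\gamma_0,\dots,\gamma_n)$ be the tree path from $0$ to $y$. Write $|\tilde u_{\gamma_i}|=W^{-\tau_i}$ and define

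$$\hat\phi_{\gamma_k}=\prod_{i=1}^k\Big(-\frac{1}{\tilde u_{\gamma_i}}\Big)\,1\big[|\tau_i|\le1-\delta\big].$$

On this range, polar coordinates give

$$\mathbb E\big[|\tilde u_{\gamma_i}|^{-2};\ \tau_i\in d\tau\big]=\frac{2\pi\ln W}{W^2}\,d\tau=[1+o(1)]\,\frac\kappa q\,\frac{d\tau}2. \tag{S9}$$

**Lemma.** For all but $O(q^{n-1})$ sites $y\in S_n$, there is a likely event $\mathcal A_y$, determined by the potentials off $\gamma$, with the following property. If $\mathcal A_y$ holds and $\hat\phi_y\ne0$, then $\Omega$ holds and $\phi_{\gamma_i}=[1+o(1)]\hat\phi_{\gamma_i}$ for all $i\le n$. The error bound is deterministic.

*Proof.* By (G2), each edge lies on $O(1)$ self-avoiding polygons of length at most $22n$. Discard $y$ if such a polygon contains two edges of $\gamma$. Given the earlier edge, the later one has $O(1)$ choices, so $O(q^{n-1})$ sites are discarded.

Put $U=\Lambda\setminus\gamma$ and $U_i=\{x\in U:x>\gamma_i\}$. Write $\sigma_{jk}$ and $\sigma^{(i)}_{jk}$ for the entries of $\sigma^U$ and $\sigma^{U_i}$ between $\gamma_j$ and $\gamma_k$. Let $\mathcal A_y$ be the event that

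$$|\sigma_{jj}|\le W/8,\qquad |\sigma_{j,j+1}|\le W^{-1/2},\qquad |\sigma_{jk}|\le W^{-10n}\quad(|j-k|\ge2), \tag{S10}$$

and that, for $1\le i\le j\le k\le n$,

$$|\sigma^{(i)}_{ii}-\sigma_{ii}|\le W^{-1+\delta/2},\qquad |\sigma^{(i)}_{jk}-\sigma_{jk}|\le W^{-10n}\quad(k>i). \tag{S11}$$

For $|j-k|\ge2$, a walk from $\gamma_j$ to $\gamma_k$ through $U$ closes a polygon containing two edges of $\gamma$. Its length therefore exceeds $21n$. So (S10) is likely, by (S5) and Markov's inequality.

For (S11), use (S3) with $U'=U_i$. The sum runs over at most $W^{2n}$ sites $w<\gamma_i$. Call $w$ *near* if a walk of length at most $20n$, with interior in $U_i$, joins it to $\gamma_k$. Otherwise call it *far*. By (S5),

$$\mathbb E\sum_w|h^U_{\gamma_j}(w)|\le W^{2n},\qquad \mathbb E\sum_{w\text{ far}}|t^{U_i}_{w\gamma_k}|=O(W^{-18n}).$$

It is thus likely that the far sites contribute $O(W^{2-16n})$.

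For a near site, the connecting walk and the tree path from $\gamma_k$ to $w$ form a polygon of length at most $22n$. This polygon contains the segment $\gamma_{i-1},\dots,\gamma_k$. So there are no near sites if $k>i$, and $O(1)$ if $k=i$. For each of these it is likely that $|t|\le2$ and $|h|\le W^{-1+\delta/4}$. Hence (S11) is likely.

Now assume $\mathcal A_y$ and $\hat\phi_y\neq0$. Eliminating $U$ from $H-z$ leaves the matrix

$$J_{jk}=(\epsilon_{\gamma_j}-z)\delta_{jk}+\delta_{|j-k|,1}-\sigma_{jk}.$$

Let $\omega_i$ be its $(i,i)$ entry after the indices above $i$ have also been eliminated. We show by downward induction that $\omega_i=[1+o(1)]\tilde u_{\gamma_i}$ for $i\ge1$.

Suppose this holds above $i$. The block $J_{>i}$ has entries $O(W)$. Its determinant $\prod_{j>i}\omega_j$ has modulus at least $W^{-n}$. Its inverse is therefore $O(W^{2n})$.

The number $u_{\gamma_i}$ is the same Schur complement as $\omega_i$, with $\sigma^{(i)}$ in place of $\sigma$. Equations (S11) and (S10) thus give

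$$u_{\gamma_i}=\omega_i+O(W^{-1+\delta/2}),\qquad \omega_i=J_{ii}-\frac{J_{i,i+1}^2}{\omega_{i+1}}+o(1),$$

where the fraction is absent for $i=n$. It follows that $|u_{\gamma_i}-\epsilon_{\gamma_i}|\le3W/8+o(W)$.

Since $\tilde u_{\gamma_i}=o(W)$, the real and imaginary parts of $u_{\gamma_i}-\tilde u_{\gamma_i}$ are less than $W$ in modulus. Hence $u_{\gamma_i}=\tilde u_{\gamma_i}$. As $|\tilde u_{\gamma_i}|\ge W^{-1+\delta}$, the induction closes.

The same formula for $\omega_0$ gives $|z+\Sigma|=|\epsilon_0-\omega_0|<W/2$, so $\Omega$ holds. Finally, back substitution gives

$$\omega_i\phi_{\gamma_i}=-[1+o(1)]\phi_{\gamma_{i-1}}+O(W^{-8n})\max_{j<i}|\phi_{\gamma_j}|.$$

By upward induction, the maximum is at most $W^n|\phi_{\gamma_{i-1}}|$. The claim follows. ∎

*Matching the upper bound.* Let $\mathcal R_y$ be the event $\mathcal A_y\cap\{\hat\phi_y\ne0\}$, taken to be empty for discarded $y$. We have $|\hat\phi_y|^s=[1+o(1)]|\hat\phi_y|^2$, and $\hat\phi_y$ is independent of $\mathcal A_y$. The Lemma and (S9) therefore give

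$$\mathbb E\sum_{y\in S_n}1_{\mathcal R_y}|\phi_y|^s\to[(1-\delta)\kappa]^n,\qquad \mathbb E\sum_{y\in S_n}1_{\mathcal R_y^c}|\hat\phi_y|^s\to0.$$

The first limit exhausts the bound (S6) up to $n\delta\kappa^n$. Hence

$$\limsup_{q\to\infty}\,\mathbb E\Big[1_\Omega\sum_{y\in S_n}|\phi_y-\hat\phi_y|^s\Big]\le2n\delta\kappa^n. \tag{S12}$$

*The random walk.* Let $T_i=\tau_1+\dots+\tau_i$ and

$$\check\phi_{\gamma_k}=\hat\phi_{\gamma_k}\,1[T_1,\dots,T_k\le-\delta].$$

By (S9) and Markov's inequality, the probability that any site of $B_n$ has $|\hat\phi|>W^\delta$ is $O(W^{-2\delta})$. Paths with some $|T_i|\le\delta$ carry expected weight at most $n\delta\kappa^n+o(1)$. Together with (S12), this shows that $\|\phi-\check\phi\|_{\ell^2(S_n)}\to0$ in probability as $q\to\infty$ and then $\delta\to0$.

Put $\check Z=\sum_{y\in S_n}|\check\phi_y|^2$. By (S9), $\mathbb E\check Z\to\kappa^nb_n(\delta)$, where

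$$b_n(\delta)=2^{-n}\,\mathrm{Vol}\{\tau:\ |\tau_i|\le1-\delta,\ T_i\le-\delta\text{ for all }i\}.$$

By Sparre Andersen's theorem, $b_n(\delta)\to b_n$ as $\delta\to0$.

Terms of $\check Z$ whose paths share no edge are independent. Consider the pairs whose last common site is $w\ne0$. The two branches beyond $w$ are independent, and each has total expected weight $O(1)$. These pairs therefore contribute $O(\mathbb E|\check\phi_w|^4)$ to the variance. Since $|\check\phi_w|\le W^{-\delta}$, summing over $w$ gives

$$\operatorname{Var}\check Z=O(W^{-2\delta}). \tag{S13}$$

This proves the first limit in (5). The second follows from $|\check\phi_y|\le W^{-\delta}$. For the third, the phases of the last factors are independent and uniform, so

$$\mathbb E\Big|\sum_{y\in S_n}\check\phi_y^2\Big|^2=\sum_{y\in S_n}\mathbb E|\check\phi_y|^4\to0.\qquad∎$$

### V. Proof of part (c)

As in the resonant-delocalization arguments of Refs. [4,10], we assume localization and derive a contradiction. Step 3 uses a spectral gap of the type in Ref. [26]. Such a gap also enters Ref. [10].

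Since $\kappa>1$, we can fix $n$ and $\delta$ with $\kappa^nb_n(\delta)>3$. Fix a large $q$, together with $p$ and $z$. Suppose that, along some sequence $\Lambda\uparrow\mathcal V$, the norm $\|\phi\|$ stays below a constant with probability bounded away from zero.

*Step 1: a square-summable Green function.* By (S4) and (S5), the entries of $G^{\Lambda\setminus F}$ have bounded first moments for every finite $F$. Along a subsequence they converge in law, jointly with the potentials. Call the limits $G^{\mathcal V\setminus F}$.

The limits are symmetric and satisfy $(H-z)G=1$ on $\mathcal V\setminus F$. They obey all the finite algebraic identities above. They also obey the walk expansion, because it converges in $L^1$ uniformly in $\Lambda$. The potentials in $F$ are independent of the family $\mathcal F_F$ formed by the other potentials and all $G^{\mathcal V\setminus F'}$ with $F'\supset F$.

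Write $\phi^x=h_x^{\mathcal V\setminus x}$. Balls of $\ell^2$ are closed under pointwise limits, so $\phi^0\in\ell^2$ with positive probability.

For neighbors $x,a$, put $U=\mathcal V\setminus\{x,a\}$. We first check that $t=t^U_{xa}$ is almost surely nonzero. It equals $1$ when the other neighbors of $x$ are deleted. By (S2) and (S3), restoring a neighbor $b$ adds a multiple of $g_b$ whose coefficient is independent of $\epsilon_b$. This cancels a nonzero $t$ for at most one value of $\epsilon_b$.

Now $\phi^x=h_x^U-t\,g_a^{\mathcal V\setminus x}h_a^U$. Unless both $h_x^U$ and $h_a^U$ lie in $\ell^2$, this vector lies in $\ell^2$ for at most one value of $\epsilon_a$. The vector $\phi^a$ is a combination of the same two vectors. Hence, almost surely, $\phi^x\in\ell^2$ implies $\phi^a\in\ell^2$. So the event $\mathcal E$ that all columns of $G^{\mathcal V}$ lie in $\ell^2$ has positive probability.

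Corresponding columns of $G^U$ and $G^{U\setminus a}$ differ by a multiple of

$$h_a^{U\setminus a}=G^U\delta_a/g_a^U=\delta_a-G^{U\setminus a}A\delta_a .$$

Thus one matrix has all its columns in $\ell^2$ if and only if the other does. It follows that $\mathcal E$ is determined by $\mathcal F_F$ for every finite $F$. Conditioning on $\mathcal E$ therefore leaves the law of the potentials unchanged, and we do so from now on.

Pairing a square-summable null vector of $H_{\mathcal V\setminus F}-z$ with the columns of $G^{\mathcal V\setminus F}$ shows that it vanishes. So $G^{\mathcal V\setminus F}$ is the unique inverse with columns in $\ell^2$. It is a function of the potentials outside $F$, and it is covariant under the lattice symmetries. Equation (S5), the Lemma, and (S13) hold for it with the same proofs. The norms $X_x=\|\phi^x\|^2$ are finite and identically distributed.

*Step 2: cones.* Let $C(x,y)$ be the set of sites $w$ such that every geodesic from $x$ to $w$ passes through $y$. For fixed $k$, the cones $C(0,y)$ with $y\in S_k$ are disjoint. By (G1) with root $w$, each $w$ lies in $C(x,0)$ for at least $(q-6)^k$ sites $x\in S_k$.

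Choose $y$ uniformly in $S_k$, with tree path $\gamma$, and put $C=C(0,y)$. Disjointness and mass transport give, respectively,

$$\mathbb E\frac{\|1_C\phi^{\gamma_j}\|^2}{X_{\gamma_j}}\le\frac{|S_j|}{|S_k|}=O(q^{j-k}),\qquad \mathbb E\frac{\|1_{C^c}\phi^y\|^2}{X_y}=O(1/q). \tag{S14}$$

*Step 3: the norms are concentrated.* Take $k=1$, write $a=y$, and put $U=\mathcal V\setminus\{0,a\}$. We have

$$\phi^a-\phi^a_0\,\phi^0=(1-\phi^a_0\phi^0_a)\,h_a^U .$$

It is likely that $|\phi^a_0|,|\phi^0_a|\le W^{-1/2}$. By (S14), it is then likely that either $X_a\le X_0$ or $\|1_Ch_a^U\|^2\ge X_a/2$.

Put $t=t^U_{0a}$ and $g=g_a^{\mathcal V\setminus0}$. Projecting $\phi^0=h^U_0-tg\,h^U_a$ onto $1_Ch_a^U$ gives

$$\|1_C\phi^0\|\ge|\zeta-tg|\,\|1_Ch_a^U\|,$$

with $\zeta$ independent of $\epsilon_a$.

It is likely that $|t|\ge1/2$ and $|\sigma^U_{aa}|\le W$. In that case $g$ has conditional density at most $16W^2$, so $|\zeta-tg|\ge\theta/(2W)$ is likely. By (S14), $\|1_C\phi^0\|^2\le X_0/(\theta q)$ is also likely. Since $W^2/q=O(1/\theta)$, it is likely that

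$$X_a\le\theta^{-5}X_0. \tag{S15}$$

Next we show that neighboring norms are nearly independent. Let $f_x$ and $f'_x$ be indicators of two fixed conditions on $X_x$. Decompose them into orthogonal Hoeffding components, indexed by the nonempty finite sets $I$ of potentials on which the components depend. Let $\alpha_I(x)$ and $\alpha'_I(x)$ be the $L^2$ norms of these components. Mass transport and the Cauchy–Schwarz inequality give

$$q\,|\mathrm{Cov}(f_0,f'_a)|\le\sum_I\alpha_I(0)(A\alpha'_I)(0)=\sum_{I\ni0}\frac{\alpha_I^TA\alpha'_I}{|I|}\le\|A\|.$$

The last step uses $\sum_{I\ni0}\|\alpha_I\|^2/|I|=\operatorname{Var}f_0\le1$. The covariance is thus $O(q^{-1/2})$.

Let $M$ be a median of $X_0$. Apply the covariance bound to the pair of events $X_0\le M$, $X_a>\theta^{-5}M$, and to the pair $X_0<\theta^5M$, $X_a\ge M$. By (S15), each pair occurs together with probability $O(\theta)$. Hence, for each $x$, it is likely that

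$$\theta^5M\le X_x\le\theta^{-5}M. \tag{S16}$$

*Step 4: transmission into a cone.* Now take $k=n$ and put $h_i=h_{\gamma_i}^{\mathcal V\setminus\gamma}$. Write $\lesssim$ for an inequality up to a fixed power of $\ln q$. We have

$$\phi^{\gamma_i}=\sum_j\Phi_{ij}h_j,\qquad \Phi_{ij}=\phi^{\gamma_i}_{\gamma_j}.$$

The matrix $\Phi$ has unit diagonal. By (S5), it is likely that $|\Phi_{ij}|\le(\theta W)^{-|i-j|}$. The Neumann series then gives $|(\Phi^{-1}-1)_{ij}|\lesssim W^{-\max(1,|i-j|)}$.

By (S14) and (S16), it is likely that $\|1_C\phi^{\gamma_j}\|\lesssim W^{j-n}\sqrt M$ and $\|1_{C^c}\phi^y\|^2=o(X_y)$. Inverting $\Phi$ shows that it is likely that

$$\|1_Ch_i\|\lesssim W^{i-n}\sqrt M,\qquad Y:=\|1_Ch_n\|^2=[1+o(1)]X_y. \tag{S17}$$

*Step 5: size biasing.* Following the standard construction for branching processes [23, Ch. 12], let $\mathbb P^*$ be the law of the potentials and $y$ obtained by reweighting with $|\check\phi_y|^2$. It has two properties:

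- The joint law of $y$ and the potentials off $\gamma$ is unchanged. Indeed, $\check\phi_y$ is independent of those potentials and has the same law for every $y$.
- The law of the full potential acquires the density $\check Z/\mathbb E\check Z$. By (S13), it changes by $O(W^{-\delta})$ in total variation.

The first property shows that $\mathcal A_y$, the bounds on $1_Ch_i$, and the condition $\theta^6M\le Y\le\theta^{-6}M$ remain likely under $\mathbb P^*$. The second does the same for $\theta^6M\le X_0\le\theta^{-6}M$. Let $\mathcal B$ be the intersection of these events.

On $\mathcal B$, the Lemma gives $\phi^0_y=[1+o(1)]\check\phi_y$ and $|\phi^0_{\gamma_i}|\le2W^{(1-\delta)(n-i)}|\phi^0_y|$. In the sum $1_C\phi^0=\sum_i\phi^0_{\gamma_i}1_Ch_i$, each term with $i<n$ is therefore smaller than the last by a factor $\lesssim W^{-\delta}$. So

$$\|1_C\phi^0\|^2\ge\tfrac12|\check\phi_y|^2\,Y.$$

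Summing over the disjoint cones gives

$$\mathbb E^*\Big[1_{\mathcal B}\frac Y{X_0}\Big]=\frac1{\mathbb E\check Z}\,\mathbb E\sum_{y\in S_n}1_{\mathcal B}\frac{|\check\phi_y|^2Y}{X_0}\le\frac2{\mathbb E\check Z}\le\frac23. \tag{S18}$$

On the other hand, let $\Gamma(X)$ be $\ln(X/M)$ clipped at $\pm6\ln(1/\theta)$. Exceptional events of probability $O(\theta)$ change its mean by $o(1)$. The two properties of $\mathbb P^*$ and (S17) show that $\mathbb E^*\Gamma(Y)$ and $\mathbb E^*\Gamma(X_0)$ both equal $\mathbb E\Gamma(X_0)+o(1)$.

No clipping occurs on $\mathcal B$, so $\mathbb E^*[\ln(Y/X_0)\mid\mathcal B]=o(1)$. By Jensen's inequality, the left side of (S18) is at least $1-o(1)$. This is a contradiction. No error term depends on $M$, $p$, or $z$, so it arises for all $q\ge q_0(\kappa)$.

Hence $\|\phi\|\to\infty$ in probability. Finally, $w_k\ge|\psi_k(0)|^4$, so Eq. (2) and dominated convergence give

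$$\mathcal N(c)\le\frac1{c^2W^2}\int_{|z|\le W/4}d^2z\ \mathbb P\big(\|\phi\|^2\le1/c\big)\to0.\qquad∎$$

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] R. Abou-Chacra, D. J. Thouless, and P. W. Anderson, J. Phys. C **6**, 1734 (1973).

[4] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[5] V. Bapst, J. Math. Phys. **55**, 092101 (2014).

[6] A. Aggarwal and P. Lopatto, arXiv:2503.08949.

[7] A. Chen, J. Maciejko, and I. Boettcher, Phys. Rev. Lett. **133**, 066101 (2024).

[8] T. Li, Y. Peng, Y. Wang, and H. Hu, Commun. Phys. **7**, 371 (2024).

[9] A. Altland, T. Micklitz, D. Sharma, M. Usoltcev, and C. Wille, arXiv:2604.24917.

[10] S. Becker and I. Oltman, arXiv:2609.20798.

[11] C. Wang, R.-Q. Yang, X. R. Wang, and H. Ren, arXiv:2609.09562.

[12] A. Karan and S. K. Ghosh, arXiv:2612.28707.

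[13] G. De Tomasi and I. M. Khaymovich, Phys. Rev. B **108**, L180202 (2023).

[14] J. Shang and H. Hu, Phys. Rev. B **113**, L180201 (2026).

[15] C. Panagiotis, arXiv:1908.00127.

[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[17] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988); J. D. Miller and B. Derrida, J. Stat. Phys. **75**, 357 (1994).

[18] E. Sparre Andersen, Math. Scand. **2**, 195 (1954).

[19] T. Rizzo and M. Tarzia, Phys. Rev. B **110**, 184210 (2024).

[20] P. M. Lenggenhager *et al.*, Nat. Commun. **13**, 4373 (2022).

[21] M. Bonnefont, S. Golénia, and M. Keller, arXiv:2104.03582.

[22] O. Häggström, J. Jonasson, and R. Lyons, Ann. Probab. **30**, 443 (2002).

[23] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[24] E. Feenberg, Phys. Rev. **74**, 206 (1948).

[25] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); J. Schenker, Lett. Math. Phys. **105**, 1 (2015).

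[26] R. Lyons and F. Nazarov, Eur. J. Combin. **32**, 1115 (2011).
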